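\documentclass[a4paper,oneside]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{cora}[theoremalpha]{Corollary}
\numberwithin{equation}{section}

\newcommand{\oo}{\mathcal O}
\newcommand{\mt}{\mathcal}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Vc}{\mathcal Vec}
\newcommand{\Vr}{\mathcal V}
\newcommand{\Sym}{\operatorname{Sym}^d\mathcal C_{g,n}}
\newcommand{\Cid}{\mathcal C^d_{g,n}}
\newcommand{\Mg}{\mathcal M_{g,n}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Pic}{Pic}
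\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{A short computation of the Brauer group of the universal moduli space of vector bundles.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a simpler proof of the theorem of Fringuelli and Pirisi on the Brauer groups of the moduli stack and moduli space of vector bundles over a varying smooth marked complex curve. It rests on Tyurin's parametrization of vector bundles and on a fixed point of the symmetric group. It needs neither the cohomology of symmetric products nor the Picard group of the stack of bundles.
\end{abstract}
\tableofcontents

\section*{Introduction}
The obstruction to a universal family on a moduli space of stable bundles is a Brauer class. For bundles of rank $r$ with fixed determinant of degree $d$, on a fixed curve of genus at least three, this class has order $\gcd(r,d)$ and generates the Brauer group \cite{BBGN}. Fringuelli and Pirisi \cite{FP} found the corresponding statement for a varying curve. The purpose of this paper is to give a simpler proof of their result.

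Fix integers $r\geq1$, $g\geq3$, $n\geq0$ and $d$. Four moduli spaces are involved.
\begin{enumerate}[(1)]
\item The stack $\Vc=\Vc^d_{r,g,n}$ of triples $(C,x,E)$, with $(C,x)$ in $\Mg$ and $E$ a vector bundle on $C$ of rank $r$ and degree $d$.
\item Its rigidification $\Vr$ along the scalar automorphisms of $E$. The map $\nu:\Vc\to\Vr$ is a $\Gm$-gerbe, with class $[\nu]\in H^2(\Vr,\Gm)$.
\item The smooth locus $U$ of the good moduli space $V$ of the semistable locus $\Vr^{ss}$.
\item For $d\geq0$, the stack $\Sym$ of marked curves with an effective divisor of degree $d$.
\end{enumerate}
Put
$$
N:=\begin{cases}
\gcd\big(d+r(1-g),\ r(d+1-g),\ r(2g-2)\big),&\text{if }n=0,\\
\gcd(r,d),&\text{if }n>0.
\end{cases}
$$
The next three statements are the main results of \cite{FP}.

\begin{theoremalpha}\label{A}
If $g\geq4$, then $\Br(U)\cong\ZZ/N\ZZ$. For large $k$, it is generated by the class of a projective bundle $\PP(k)\to U$ with fibres $\PP(H^0(C,E\otimes\omega_C^k))$. One can take $k=0$ when $d\geq2r(g-1)$, unless $(r,d)=(1,2g-2)$.
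\end{theoremalpha}

The exception is not recorded in \cite{FP}, but it is necessary: in degree $2g-2$ the dimension of $H^0(C,L)$ jumps at $L=\omega_C$, so no such projective bundle exists.

\begin{theoremalpha}\label{B}
Let $g\geq3$.
\begin{enumerate}[(i)]
\item The class $[\nu]$ has order $N$.
\item It generates the kernel of $\nu^*:\Br(\Vr)\to\Br(\Vc)$.
\item The variety $U$ is an open substack of $\Vr$, and restriction gives $\Br(\Vr)\cong\Br(U)$.
\item For $d\geq rg$, there is an injection $\Br(\Vc)\hookrightarrow\Br(\Sym)$.
\item For $d\geq0$, pull-back gives an injection $\Br(\Sym)\hookrightarrow\Br(\mt M_{g,n+d})$.
\end{enumerate}
\end{theoremalpha}

\begin{cora}\label{C}
If $g\geq4$, then $\Br(\Vc)=\Br(\Sym)=0$, and $\Br(\Vr)\cong\Br(U)$ is cyclic of order $N$, generated by $[\nu]$.
\end{cora}

The only complete earlier proof we know is that of \cite{FP}. We keep its frame: the exact sequence of the gerbe, the removal of a locus of codimension two, and the passage through $\Sym$ to $\mt M_{g,n+d}$. We also quote the same classical theorems on $\Mg$ (Theorem \ref{classical}). The three substantial steps change as follows.
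\begin{enumerate}[(a)]
\item For (v), the core of the theorem, \cite{FP} compares cohomology with finite coefficients on the schematic and stacky symmetric products. This requires Macdonald's description of the integral cohomology of $\operatorname{Sym}^dC$ and a computation with explicit bases. We work with $\Gm$ directly and evaluate the obstruction at one point $(p,\dots,p)$.
\item For (iv), \cite{FP} first reduces to rank one through a stack of extensions, and then studies the Abel--Jacobi map. We treat all ranks in one step, by choosing $r$ sections of $E$.
\item For (i) with $n=0$, \cite{FP} relies on the determination of $\Pic(\Vc)$ in \cite{MV} and \cite{Fr}. We obtain $N$ from the family already used in (b) and one pencil of divisors.
\end{enumerate}
The auxiliary results get short proofs too; in particular, analytic Brauer groups and cocycle computations are no longer needed.

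The tools themselves are known. The parametrization in (b) is Tyurin's \cite{Ty}, and Brauer groups of Quot schemes and of symmetric products of a fixed curve are compared in \cite{BDH}. The use of a fixed point in (a) is standard for equivariant Brauer groups, see for instance \cite{KT}. In (c), pulling line bundles back to a power of the universal curve goes back to Kouvidakis \cite{Ko}, and restriction to split bundles is used systematically in \cite{FV}.

\medskip
We work with $\Br'(-):=H^2(-,\Gm)_{\rm tors}$, which contains $\Br(-)$. For this group, points (i) and (ii) of Theorem \ref{B} follow from the sequence \eqref{gerbe} and Proposition \ref{weights}, while (iii), (iv) and (v) are Propositions \ref{smooth}, \ref{abel} and \ref{sym}. Tensoring with $\omega_C$ identifies the stacks of degrees $d$ and $d+r(2g-2)$ and preserves $N$, so in statements about $\Vc$ and $\Vr$ we may take $d$ large. Corollary \ref{C} then follows from $\Br'(\mt M_{g,n+d})=0$ (Lemma \ref{brmg}), and Theorem \ref{A} from Corollary \ref{C} and Proposition \ref{generator}.

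All the maps are pull-backs, and $[\nu]\in\Br(\Vr)$ by Proposition \ref{generator}. So every statement passes from $\Br'$ to $\Br$, except the surjectivity in (iii) when $g=3$. That case is settled by Proposition \ref{three}, which also gives $\Br(U)\cong\ZZ/N\ZZ\oplus\ZZ/2\ZZ$ in genus three.

\medskip
Section \ref{prel} contains generalities on Brauer groups. Section \ref{spaces} compares $U$ with $\Vr$. Steps (a), (b) and (c) are carried out in Section \ref{main}. The facts on moduli of curves are gathered in Section \ref{aux}.

\medskip\noindent
\textbf{Notation.} Stacks are algebraic, locally of finite type over $\CC$, and have affine diagonal. Sheaf cohomology is lisse-\'etale. We write $\PP(-)$ for the space of lines, $\pi$ for the universal curve, $\mt E$ for the universal bundle, and $\Cid$ for the $d$-th fibre power of the universal curve over $\Mg$.

\section{Preliminaries on Brauer groups of smooth stacks.}\label{prel}

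\subsection{Invariance properties.}
The following standard lemma will be used throughout.

\begin{lem}\label{inv}
Let $\mt X$ be a smooth irreducible stack, of finite type outside a closed substack of codimension at least two.
\begin{enumerate}[(i)]
\item The group $\Br'(\mt X)$ is unchanged by removing a closed substack of codimension at least two, and by passing to the total space of a vector bundle.
\item Restriction to a non-empty open substack $j:\mt U\to\mt X$ is injective on $\Br'$.
\end{enumerate}
\end{lem}

\begin{proof}
(i). On smooth complex schemes both operations preserve $H^q(-,\Gm)$ for $q\leq2$; for $q=2$ see \cite[\S3.7, \S6.1]{CTS}. Apply this in the spectral sequence $H^q(X_p,\Gm)\Rightarrow H^{p+q}(\mt X,\Gm)$, where $X_\bullet$ is the nerve of a smooth atlas.

(ii). By (i), we may assume that $\mt X$ is of finite type and that $\mt Z=\mt X\setminus\mt U$ is a smooth divisor. Then $j_*\Gm/\Gm=\ZZ_{\mt Z}$ and $R^1j_*\Gm=0$, so we have an exact sequence
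$$
\Pic(\mt X)\to\Pic(\mt U)\to H^1(\mt Z,\ZZ)\to H^2(\mt X,\Gm)\to H^2(\mt U,\Gm).
$$
The first map is onto: extend a line bundle to a coherent sheaf and take the double dual. So the kernel of the last map is $H^1(\mt Z,\ZZ)$. This group is torsion-free, because $H^0(\mt Z,\ZZ)\to H^0(\mt Z,\ZZ/k\ZZ)$ is onto for all $k$.
\end{proof}

\subsection{Gerbes and weights.}\label{gerbes}
Let $\nu:\mt G\to\mt X$ be any $\Gm$-gerbe over a smooth connected stack. A vector bundle on $\mt G$ has \emph{weight} $w$ if $t\in\Gm$ acts on its fibres by $t^w$. We have $\nu_*\Gm=\Gm$ and $R^1\nu_*\Gm=\ZZ$, and the Leray spectral sequence gives the well-known exact sequence
\begin{equation}\label{gerbe}
\Pic(\mt G)\xrightarrow{\ \text{weight}\ }\ZZ\xrightarrow{\ 1\mapsto[\nu]\ }H^2(\mt X,\Gm)\xrightarrow{\ \nu^*\ }H^2(\mt G,\Gm)
\end{equation}
(see for example \cite[\S6]{MV}).

If $F$ is a non-zero vector bundle of weight one, then $\PP(F)$ descends to a projective bundle $P\to\mt X$, and \emph{the Brauer class of $P$ is $[\nu]$}. Indeed, $F$ defines a morphism of $\Gm$-gerbes from $\mt G$ to the gerbe of vector bundles with projectivization $P$.

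\section{The stack $\Vr$ and the variety $U$.}\label{spaces}
We take the construction of the moduli spaces as given. The stack $\Vc$ is smooth over $\Mg$, with irreducible fibres of dimension $r^2(g-1)$, and $V$ is a quasi-projective variety obtained by geometric invariant theory; see \cite{Ho}, \cite{Pa} and \cite[Theorem 4.3.7]{HL}.

\subsection{The smooth locus.}
A triple $(C,x,E)$ is \emph{regularly stable} if $E$ is stable and the only automorphisms of the triple are the scalars. These are the closed points of $\Vr^{ss}$ with trivial stabilizer. They form an open substack $\Vr^{rs}$, which we identify with the largest open subset of $V$ over which $\Vr^{ss}\to V$ is an isomorphism.

\begin{lem}\label{codim}
The complement of $\Vr^{rs}$ in $\Vr$ has codimension at least two. In particular, Lemma \ref{inv} applies to $\Vr$ and $\Vc$.
\end{lem}

\begin{proof}
A non-stable bundle is an extension $0\to E_1\to E\to E_2\to0$ of bundles of ranks $r_1,r_2>0$ with slopes $\mu(E_1)\geq\mu(E_2)$. On a fixed curve, the stack of such extensions with given ranks and degrees has dimension
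$$
(r_1^2+r_2^2)(g-1)-\chi(E_2^\vee\otimes E_1)\leq(r^2-r_1r_2)(g-1).
$$
It is representable over the stack of bundles, so its image has codimension at least $g-1\geq2$.

If $E$ is stable and the triple is not regularly stable, then $\sigma^*E\cong E$ for some $\sigma\neq1$ in $\Aut(C)$. The locus of curves with automorphisms has codimension at least two in $\mt M_g$, apart from the hyperelliptic divisor in genus three \cite{Co}. At a general point of that divisor $\sigma$ is the hyperelliptic involution. It acts as $-1$ on the Jacobian, so $\sigma^*E\cong E$ leaves finitely many choices for $\det E$. This raises the codimension by at least one.
\end{proof}

\begin{prop}\label{smooth}
We have $U=\Vr^{rs}$, and restriction gives $\Br'(\Vr)\cong\Br'(U)$.
\end{prop}

\begin{proof}
The second claim follows from the first by Lemmas \ref{inv} and \ref{codim}. Clearly $\Vr^{rs}\subset U$. For the converse we adapt the classical topological argument for finite quotient singularities.

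Represent a point of $U$ by a triple with $E$ polystable, and let $G$ be its stabilizer in $\Vr$. By Luna's slice theorem (\cite{Lu}, \cite{AHR}), there is a representation $T$ of $G$ such that $\Vr^{ss}\to V$ and $[T/G]\to T\git G$ are isomorphic over a common \'etale neighbourhood of our point and of the vertex. The cone $T\git G$ is then smooth at its vertex, so it is an affine space.

Let $B\subset T\git G$ be the largest open subset whose preimage $T^\circ\subset T$ is a $G$-torsor over it. The cone $T\setminus T^\circ$ has codimension at least two by Lemma \ref{codim}. So has the complement of $B$, since a hypersurface in $T\git G$ pulls back to a hypersurface in $T$. Hence $T^\circ$ and $B$ are $2$-connected, and the homotopy sequence of $T^\circ\to B$ gives $\pi_0(G)=\pi_1(G)=1$.

Being connected, $G$ acts trivially on $C$. Thus $G=(\prod_{i=1}^sGL_{m_i})/\Gm$, where the $m_i$ are the multiplicities of the stable summands of $E$. Its fundamental group $\ZZ^s/\ZZ(m_1,\dots,m_s)$ vanishes only if $s=m_1=1$. So $E$ is stable and $G=1$.
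\end{proof}

\subsection{Projective bundles representing $[\nu]$.}

\begin{prop}\label{generator}
The class $[\nu]$ lies in $\Br(\Vr)$. Suppose that $d\geq r(1-k)(2g-2)$, with strict inequality if $r=1$. Then $[\nu]|_U$ is the class of a projective bundle with fibres $\PP(H^0(C,E\otimes\omega_C^k))$.
\end{prop}

\begin{proof}
By Subsection \ref{gerbes}, it suffices to give suitable vector bundles of weight one. The Weierstrass divisor $W$ in the universal curve is finite and flat over the base, because the Wronskian vanishes identically on no fibre. So $\pi_*(\mt E|_W)$ is such a bundle on all of $\Vc$.

Over $U$, the bundle $E\otimes\omega_C^k$ is stable, has slope at least $2g-2$, and is not $\omega_C$. Therefore $H^1(C,E\otimes\omega_C^k)^\vee=\Hom(E\otimes\omega_C^k,\omega_C)=0$. So $\pi_*(\mt E\otimes\omega_\pi^k)$ is a vector bundle on $\nu^{-1}(U)$, of weight one and positive rank, with fibres $H^0(C,E\otimes\omega_C^k)$.
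\end{proof}

For the same reason, when $n>0$ the spaces $\PP(E_{x_i})$ form a projective bundle of class $[\nu]$.

\section{The Brauer group of $\Vc$ and the order of $[\nu]$.}\label{main}
This section studies the two maps
$$
\Cid\xrightarrow{\ q\ }\Sym\xrightarrow{\ A\ }\Vc,\qquad q(p_1,\dots,p_d)=\sum p_j,\qquad A(D)=\oo_C(D)\oplus\oo_C^{r-1}.
$$

\subsection{Reduction to the symmetric product.}
Take distinct unmarked points $p_1,\dots,p_d\in C$ and lines $\ell_1,\dots,\ell_d\subset\CC^r$. Let $E(p,\ell)$ be the sheaf of $\CC^r$-valued rational functions that are regular outside the $p_j$, and have at $p_j$ at most a simple pole, with polar coefficient in $\ell_j$. It is a vector bundle of rank $r$ and degree $d$ containing $\oo_C^r$. If every $\ell_j$ is the first coordinate axis, then $E(p,\ell)=A(\sum p_j)$.

Conversely, let $s:\oo_C^r\to E$ be a map whose determinant has only simple zeros $p_1,\dots,p_d$, none of them marked. Near $p_j$ we have $s=\diag(z,1,\dots,1)$ in suitable frames, with $z$ a local equation of $p_j$. So $s$ identifies $E$ with $E(p,\ell)$, where $\ell_j=\ker s(p_j)$. The same holds in families, once the zeros are ordered \'etale locally on the base. The stack of such quadruples $(C,x,E,s)$ is therefore
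$$
\mt Q=\big[\big(\mt M_{g,n+d}\times(\PP^{r-1})^d\big)/S_d\big].
$$
It is smooth and irreducible. The pairs $(p_j,\ell_j)$ are the \emph{Tyurin parameters} of $(E,s)$.

\begin{prop}\label{abel}
For $d\geq rg$, the map $A^*:\Br'(\Vc)\to\Br'(\Sym)$ is injective.
\end{prop}

\begin{proof}
Let $A^*\alpha=0$. Consider the open substack of $\mt Q$ where $\ell_j=\CC\cdot(1,v_j)$ with $v_j\in\CC^{r-1}$ for all $j$. It is a vector bundle over $[\mt M_{g,n+d}/S_d]\subset\Sym$, and its zero section maps to $\Vc$ by $A$. By Lemma \ref{inv}, the pull-back of $\alpha$ vanishes on this open substack, hence on $\mt Q$.

Now let $\mt W\subset\Vc$ be the open substack where $H^1(C,E)=0$. The vector bundle $\mt H=(\pi_*\mt E)^{\oplus r}$ over $\mt W$ parametrizes all maps $s:\oo_C^r\to E$. Its open substack $\mt H\cap\mt Q$ is non-empty: take $E=\bigoplus_{i=1}^r\oo_C(D_i)$, with general effective divisors $D_i$ of degrees at least $g$. The pull-back of $\alpha$ vanishes on $\mt H\cap\mt Q$. By Lemma \ref{inv} it vanishes on $\mt H$, then on $\mt W$, and then on $\Vc$.
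\end{proof}

\subsection{From the symmetric product to $\mt M_{g,n+d}$.}
We use two facts, proved in Lemma \ref{pic}: the units on $\Cid$ are constant, and $H^1(S_d,\Pic(\Cid))=0$.

\begin{prop}\label{sym}
For $d\geq0$, the map $q^*:\Br'(\Sym)\to\Br'(\Cid)\subset\Br'(\mt M_{g,n+d})$ is injective.
\end{prop}

\begin{proof}
The inclusion on the right is Lemma \ref{inv}(ii). Consider the maps
$$
BS_d\xleftarrow{\ \tau\ }[\Cid/S_d]\xrightarrow{\ \rho\ }\Sym,
$$
and let $q^*\alpha=0$. In the Hochschild--Serre spectral sequence
$$
H^i\big(S_d,H^j(\Cid,\Gm)\big)\Rightarrow H^{i+j}([\Cid/S_d],\Gm)
$$
we have $E_2^{1,1}=0$ and $E_2^{2,0}=H^2(S_d,\CC^*)=H^2(BS_d,\Gm)$. Hence $\rho^*\alpha=\tau^*\beta$ for some $\beta\in H^2(BS_d,\Gm)$.

Choose a marked curve $C$ and a point $p\in C$. The fixed point $(p,\dots,p)\in C^d$ gives a section $\sigma$ of $\tau$. The composite $\rho\sigma$ lands in the scheme $\operatorname{Sym}^dC$, so it factors through $\operatorname{Spec}\CC$. Therefore
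$$
\beta=\sigma^*\tau^*\beta=(\rho\sigma)^*\alpha=0,
$$
and so $\rho^*\alpha=0$. Since $\rho$ is an isomorphism over the locus of reduced divisors and $\Sym$ is smooth, Lemma \ref{inv}(ii) gives $\alpha=0$.
\end{proof}

\subsection{The order of $[\nu]$.}

\begin{prop}\label{weights}
The weights of the line bundles on $\Vc$ form the subgroup $N\ZZ$.
\end{prop}

\begin{proof}
By Riemann--Roch, the determinants of cohomology of $\mt E$, $\mt E\otimes\omega_\pi$ and $\det\mt E$ have weights $d+r(1-g)$, $d+r(g-1)$ and $r(d+1-g)$. If $n>0$, then $\det\mt E_{x_1}$ has weight $r$. So $N$ is a weight. Conversely, let $\Lambda$ be a line bundle of weight $w$. We may assume $d\geq2$.

\smallskip
\emph{Varying the lines.} Fix $(C,x)$ and $p=(p_1,\dots,p_d)$. An element $h\in GL_r$ maps $E(p,\ell)$ isomorphically onto $E(p,h\ell)$. So $\Lambda$ pulls back to a $GL_r$-equivariant line bundle on $(\PP^{r-1})^d$. Any such bundle has the form
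$$
\ell_1^{\otimes a_1}\otimes\dots\otimes\ell_d^{\otimes a_d}\otimes(\det\CC^r)^{\otimes b}.
$$
If $r\geq2$, the $a_j$ are determined by the multidegree, so they stay constant as $p$ moves in the connected configuration space. Permuting the points permutes them, so they have a common value $a$. If $r=1$, we take them all equal to $a=0$.

Let $w_1$ be the weight of the pull-back $\Lambda_1$ of $\Lambda$ to $\Vc^d_{1,g,n}$ under $L\mapsto L\oplus\oo_C^{r-1}$. Consider the point where every $\ell_j$ is the first coordinate axis. The actions of $\diag(t,\dots,t)$ and $\diag(t,1,\dots,1)$ on the fibre of $\Lambda$ there give
\begin{equation}\label{ww}
w=ad+rb,\qquad w_1=ad+b.
\end{equation}
The first equality settles the case $n>0$.

\smallskip
\emph{Varying the points.} Let $n=0$. By Riemann's existence theorem, there is a curve $C$ of genus $g$ with a simply branched cover $\varphi:C\to\PP^1$ of degree $d$. It has $2(d+g-1)$ branch points. Its fibres define a map $\PP^1\to\operatorname{Sym}^dC$. The associated family of line bundles is $\varphi^*\oo(1)\boxtimes\oo(1)$, a constant family twisted by $\oo_{\PP^1}(1)$. Since $\Lambda_1$ has weight $w_1$, the degree of $A^*\Lambda$ on this $\PP^1$ is $w_1$.

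Let $Z\to\PP^1$ be the Galois closure of $\varphi$, and $e$ its degree. The $d$ conjugate maps $p_j:Z\to C$ have degree $e/d$ and lift our map to $Z\to C^d$. The class $q^*A^*\Lambda$ has degree $ew_1$ on $Z$. It is $S_d$-invariant, so by Lemma \ref{pic} it is an integral combination of
$$
\lambda,\qquad\sum_j\psi_j,\qquad\sum_{i<j}\Delta_{ij}.
$$
These classes have degrees $0$, $e(2g-2)$ and $e(d+g-1)$ on $Z$. For the last one, note that each branch point has $e/2$ preimages in $Z$. At each of them exactly two of the $p_j$ meet, and they do so transversally, as $z$ and $-z$ in local coordinates.

Dividing by $e$, we find that $w_1$ is an integral combination of $2g-2$ and $d+1-g$. So $N$ divides $rw_1$. It also divides $(r-1)d=r(d+1-g)-(d+r(1-g))$. By \eqref{ww} we have $w=rw_1-a(r-1)d$, and so $N$ divides $w$.
\end{proof}

\section{Auxiliary results on $\Mg$ and $\Cid$.}\label{aux}

\subsection{Picard and Brauer groups.}
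Let $\Gamma_g^m$ be the mapping class group of a genus $g$ surface with $m$ marked points, each of them fixed. Teichm\"uller space is contractible, so the comparison theorem gives $H^i(\mt M_{g,m},\mu_k)\cong H^i(\Gamma_g^m,\ZZ/k\ZZ)$. We quote the following results.

\begin{teo}\label{classical}
Let $g\geq3$ and $m\geq0$.
\begin{enumerate}[(i)]
\item \textup{(\cite{AC})} The Hodge class $\lambda$ and the cotangent classes $\psi_1,\dots,\psi_m$ form a $\ZZ$-basis of $\Pic(\mt M_{g,m})$.
\item \textup{(\cite{Ha}, \cite{KS}; see also \cite{Kor})} We have $H_1(\Gamma_g^m,\ZZ)=0$. If $g\geq4$, then $H_2(\Gamma_g^m,\ZZ)\cong\ZZ^{m+1}$.
\end{enumerate}
\end{teo}

\begin{lem}\label{brmg}
If $g\geq4$, then $\Br'(\mt M_{g,m})=0$ for all $m\geq0$.
\end{lem}

\begin{proof}
In the Kummer sequence
$$
0\to\Pic(\mt M_{g,m})/k\to H^2(\mt M_{g,m},\mu_k)\to\Br'(\mt M_{g,m})[k]\to0,
$$
the first two groups both have order $k^{m+1}$ by Theorem \ref{classical}.
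\end{proof}

The classes $\lambda,\psi_1,\dots,\psi_{n+d}$ are naturally defined on all of $\Cid$. The complement of $\mt M_{g,n+d}$ in $\Cid$ is the union of the irreducible divisors $\Delta_{ij}=\{p_i=p_j\}$, for $i<j$, and $\Delta'_{ij}=\{p_i=x_j\}$. The basis below is the one used in \cite{Ko} and \cite{FP}.

\begin{lem}\label{pic}
Let $g\geq3$. The units on $\Cid$ are constant. The classes $\lambda$, $\psi_i$, $\Delta_{ij}$, $\Delta'_{ij}$ form a basis of $\Pic(\Cid)$, which is permuted by $S_d$. In particular, $H^1(S_d,\Pic(\Cid))=0$.
\end{lem}

\begin{proof}
Since $H^1(\mt M_{g,n+d},\mu_k)=0$, a unit on $\mt M_{g,n+d}$ is a $k$-th power for every $k$. It therefore has no zeros or poles on a normal compactification of the coarse space, and is constant. It follows that the boundary divisors freely generate the kernel of $\Pic(\Cid)\to\Pic(\mt M_{g,n+d})$, and Theorem \ref{classical}(i) gives the basis. Thus $\Pic(\Cid)$ is a sum of modules $\ZZ[S_d/H]$, and $H^1(S_d,\ZZ[S_d/H])=\Hom(H,\ZZ)=0$ by Shapiro's lemma.
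\end{proof}

\subsection{Genus three.}
This subsection is needed only to pass from $\Br'$ to $\Br$ in Theorem \ref{B}(iii) when $g=3$. It uses Harer stability in the form \cite[Theorems 1.1 and 1.2]{Wa}: capping all boundary circles of a genus $g$ surface with discs induces an isomorphism on the integral homology of mapping class groups in degrees at most $2g/3$.

The first step below parallels the treatment of marked points in \cite{KS}. The injectivity in that step is also in \cite{DL}, and the case of one marked point in \cite{Ma}.

\begin{prop}\label{three}
For $g\geq3$ we have $\Br'(\Vc)\cong\Br'(\mt M_g)$ and $\Br'(\Vr)=\langle[\nu]\rangle\oplus\Br'(\mt M_g)$. Moreover, $\Br=\Br'$ for $\Vc$, $\Vr$ and $U$.
\end{prop}

\begin{proof}
Take $d\geq rg$. Let $\mt T\to\mt M_{g,n+d}$ parametrize non-zero tangent vectors at all the markings. It is a classifying space for the mapping class group of a surface with $n+d$ boundary circles, so $H^2(\mt M_g,\mu_k)\cong H^2(\mt T,\mu_k)$ by stability. Also $\Pic(\mt T)=\Pic(\mt M_{g,n+d})/\langle\psi_i\rangle=\Pic(\mt M_g)$. By the Kummer sequence, the composite
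$$
\Br'(\mt M_g)\to\Br'(\Vr)\to\Br'(\Vc)\to\Br'(\mt M_{g,n+d})\to\Br'(\mt T)
$$
is bijective. The third map is injective by Propositions \ref{abel} and \ref{sym}. So is the fourth, because $\mt T$ is open in a vector bundle. With \eqref{gerbe}, this gives the first two claims.

Since $[\nu]\in\Br(\Vr)$ and $\Br'(\Vr)\cong\Br'(U)$, it remains to see that every $\alpha\in\Br'(\mt M_g)$ lies in $\Br(\mt M_g)$. Level structures give a finite \'etale cover of $\mt M_g$ by a quasi-projective variety. On it $\Br=\Br'$ by Gabber's theorem \cite{dJ}, so it carries a non-zero $\alpha$-twisted vector bundle. The push-forward is an $\alpha$-twisted vector bundle on $\mt M_g$, whose endomorphism algebra represents $\alpha$.
\end{proof}

Di Lorenzo and Pirisi \cite{DLP} proved that $\Br(\mt M_3)\cong\ZZ/2\ZZ$. So in genus three $\Br(\Vc)\cong\ZZ/2\ZZ$ and $\Br(U)\cong\ZZ/N\ZZ\oplus\ZZ/2\ZZ$.

\end{document}
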